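\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of uniqueness in conductivity imaging from one interior measurement, with inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moradifam, Nachman and Tamasan that one boundary voltage and the magnitude of the resulting current determine a conductivity outside perfectly conducting and insulating inclusions. A single test function, obtained from the Poincar\'e lemma, replaces the study of the regularity and topology of level sets. We also show by examples that the original statement is false without two corrections: the insulator must satisfy a topological condition, and inside a perfect conductor only the gradient of the minimizer is determined in general. We prove the theorem with these corrections. For the inverse problem itself, the proof needs only a bounded measurable conductivity.
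\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected Lipschitz boundary, occupied by a body of isotropic conductivity $\sigma$. A voltage $f$ on $\partial\Omega$ produces a potential $u_\sigma$ and a current density $J$, and magnetic resonance measurements \cite{Joy} give access to $a=|J|$ inside the body. The question is whether $(f,a)$ determines $\sigma$ when the body may contain an unknown perfect conductor $U$ and an unknown insulator $V$.

In \cite{KKSY} it was shown that uniqueness fails, even without inclusions, if the boundary current is prescribed in place of the voltage. For a prescribed voltage, Nachman, Tamasan and Timonov \cite{NTT} found that $u_\sigma$ minimizes
\[
F(v)=\int_\Omega a|\nabla v|\,dx ,
\]
and proved uniqueness among continuous competitors whose gradient is a.e.\ nonzero. Inclusions were treated by Moradifam, Nachman and Tamasan in \cite[Theorem 2.1]{MNT}, which is the subject of this paper; we refer throughout to its arXiv version. Extensions to $BV$ competitors and to anisotropic conductivities followed in \cite{MNT2} and \cite{HMN}.

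These proofs share one plan. A calibration shows that the gradient of any minimizer is parallel to $\nabla u_\sigma$. De Giorgi's regularity theorem then makes almost every level set a $C^1$ hypersurface, and Alexander duality is used to show that each of its components reaches $\partial\Omega$. A different argument \cite{JMN}, based on minimal hypersurfaces, requires $a$ to be $C^{1,1}$ and bounded away from zero.

In this paper we keep the calibration, which is due to \cite{NTT,MNT}, and replace the remaining steps by the following observation. If $u$ is a minimizer and $g=\min\{|u-u_\sigma|,1\}$, then $\nabla g$ is parallel to $\nabla u_\sigma$. Hence $g\nabla u_\sigma$ is curl free, and equals $\nabla h$ for a function $h$ that vanishes on $\partial\Omega$. Testing the conductivity equation with $h$ gives
\[
0=\int\sigma\nabla u_\sigma\cdot\nabla h=\int g\,\sigma|\nabla u_\sigma|^2 ,
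\]
so $u=u_\sigma$ wherever current flows. The last step is the classical orthogonality of gradients and divergence free fields.

Theorem 2.1 of \cite{MNT} cannot be proved exactly as stated. It fails for two insulating discs in the plane and for an insulating solid torus in space (Example \ref{exV}). We therefore impose a condition (T) on $V$, which covers the insulators allowed in the later paper \cite{MNT2}. The theorem can also fail inside $U$, when $a$ vanishes on part of $U$ (Example \ref{exU}). The next section gives the corrected statement and these examples, and Section 3 gives the proof. The Appendix justifies Green's formula for $W^{1,1}$ competitors near a Lipschitz boundary. That formula is used without proof in \cite{MNT}, and the Appendix is not needed for $H^1$ competitors or for $C^{1,\alpha}$ boundaries.

\section{Main results}

Let $U$ and $V$ be open sets, possibly empty, whose closures are disjoint and contained in $\Omega$, and suppose that
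\[
D=\Omega\setminus\overline{U\cup V}
\]
is connected. We assume that $U$ and $V$ have Lipschitz boundaries; this is how we read ``piecewise $C^{1,\alpha}$'' in \cite{MNT}, where traces of $W^{1,1}(U)$ functions are taken. We write $\nu$ for the outer normal of $D$, and $C^\alpha(D)$ for the uniformly H\"older continuous functions on $D$.

Let $\sigma\in L^\infty(D)$ be bounded below by a positive constant, and let $f\in H^{1/2}(\partial\Omega)$. The potential $u_\sigma\in H^1(\Omega)$ has trace $f$, satisfies $\nabla u_\sigma=0$ in $U$, and solves
\begin{equation}\label{weak}
\int_D\sigma\nabla u_\sigma\cdot\nabla h=0
\quad\text{for all } h\in H^1(\Omega\setminus\overline V)
\text{ with } h|_{\partial\Omega}=0,\ \nabla h|_U=0 .
\end{equation}
This is the weak form of the forward problem in \cite{MNT}. It determines $u_\sigma$ outside $V$, and the values in $V$ play no role. The current $J=\sigma\nabla u_\sigma$ is divergence free in $D$, and $J\cdot\nu=0$ on $\partial V$.

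\begin{definition}[\cite{MNT}]
A pair $(f,a)\in H^{1/2}(\partial\Omega)\times L^2(\Omega)$ with $a\ge0$ is \emph{admissible}, and \emph{generated by} $\sigma$, if for some $U$, $V$, $\sigma$ as above:
\begin{itemize}
\item[(i)] $a=|J|$ in $D$ and $a=0$ in $V$;
\item[(ii)] $\displaystyle\int_Ua|\nabla w|+\int_{\partial U}(J\cdot\nu)\,w\ge0$ for $w\in W^{1,1}(U)$;
\item[(iii)] $\{a=0\}\setminus\overline U=V\cup\overline W\cup\Gamma$, where $W$ is open and $\Gamma$ is a null set.
\end{itemize}
We put $Z=U\cup V\cup W$.
\end{definition}

Condition (ii) is used only for bounded $w$ for which Lemma \ref{green} gives the boundary term a meaning. The further requirement in \cite{MNT} that $\overline\Gamma$ have empty interior is not needed.

Write $S^n=\R^n\cup\{\infty\}$. Our condition on the insulator is
\begin{equation}\tag{T}
\text{every closed $1$-form on } S^n\setminus\overline V\text{ is exact.}
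\end{equation}
It holds whenever $S^n\setminus\overline V$ is simply connected. This includes the cases $V=\emptyset$; $n=2$ and $V$ connected; and $n\ge3$ with $\overline V$ a finite disjoint union of $C^1$-embedded closed balls. These cover the insulators of \cite{MNT2}.

\begin{theorem}\label{main}
Let $(f,a)\in C^{1,\alpha}(\partial\Omega)\times L^2(\Omega)$ be admissible and generated by $\sigma\in C^\alpha(D)$. Then $u_\sigma$ solves
\begin{equation}\label{min}
\min\{F(v):\ v\in W^{1,1}(\Omega),\ v|_{\partial\Omega}=f\},
\end{equation}
and $\{a=0\}\cup\{\nabla u_\sigma=0\}$ differs from $\overline Z$ by a null set. If {\rm(T)} holds, then moreover:
\begin{enumerate}
\item Every minimizer $u$ satisfies $u=u_\sigma$ a.e.\ in $\{a>0\}\setminus U$, and $\nabla u=\nabla u_\sigma$ a.e.\ in $\{a>0\}$.
\item Every minimizer equals $u_\sigma$ a.e.\ in each connected open set $O\subset\Omega$ that meets $D$ and in which $a>0$ a.e. In particular, if in each component of $U$ either $a>0$ a.e.\ or $a=0$ a.e., then every minimizer equals $u_\sigma$ a.e.\ in $\{a>0\}$.
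\item $\sigma=a/|\nabla u_\sigma|$ a.e.\ in $\Omega\setminus\overline Z$. Any other conductivity generating $(f,a)$, whatever its inclusions, has the same set $\overline Z$ and equals $\sigma$ a.e.\ in $\Omega\setminus\overline Z$.
\end{enumerate}
If $W^{1,1}$ is replaced by $H^1$ in \eqref{min}, all these assertions hold for every admissible pair, with $\sigma\in L^\infty(D)$ and $f\in H^{1/2}(\partial\Omega)$.
\end{theorem}

\begin{remark}
In \cite{MNT} the zero set is written as $Z$ together with a null set. This is the same description when $\partial W$ is null, as is tacitly assumed there. Apart from this, the statement in \cite{MNT} omits (T) and asserts that $u=u_\sigma$ on all of $\{a>0\}$ without a condition in $U$. The following examples satisfy all the hypotheses of \cite{MNT} and show that neither omission is possible.
\end{remark}

\begin{example}\label{exV}
Write $x=(x_1,x')\in\R\times\R^{n-1}$ and take
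\[
\Omega=\{|x|<4\},\quad V=\{x_1^2+(|x'|-2)^2<1\},\quad U=\emptyset,\quad \sigma=1,\quad f=x_1 .
\]
Thus $V$ is a pair of discs if $n=2$ and a solid torus if $n=3$. The potential is harmonic in $D$, smooth on $\overline D$, and odd in $x_1$. By the maximum principle and Hopf's lemma it is positive on $\overline D\cap\{x_1>0\}$. Its critical set is closed and null, so the data are admissible with $W=\emptyset$.

Consider the channel $R=\{x\in D: |x_1|<\frac12,\ |x'|<2\}$. Its boundary consists of part of $\partial V$ and the compact set $\overline R\cap\{|x_1|=\frac12\}$, on which $|u_\sigma|>\delta$ for some $\delta>0$. Choose a smooth $\psi:\R\to\R$ with $\psi'>0$, $\psi(t)=t$ for $|t|\ge\delta$, $\psi(0)\ne0$ and $\psi'(0)\ne1$. Set
\[
(\tilde u,\tilde\sigma)=\bigl(\psi(u_\sigma),\,1/\psi'(u_\sigma)\bigr)\ \text{ in }R,
\qquad
(\tilde u,\tilde\sigma)=(u_\sigma,1)\ \text{ in }D\setminus R .
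\]
Both functions are smooth on $\overline D$, and $\tilde\sigma\nabla\tilde u=\nabla u_\sigma$. So $\tilde u$ is the potential of $\tilde\sigma$, with the same voltage and the same current, and both potentials solve \eqref{min}. Yet $\tilde u\ne u_\sigma$ and $\tilde\sigma\ne\sigma$ near the origin.

The argument of \cite{MNT} breaks down in its Case (II): the level surface $\{x_1=0,\ |x'|<1\}$ ends on $\partial V$ but cuts off no part of $D$. Reparametrizing the potential is the known source of non-uniqueness for other boundary conditions; see \cite{KKSY,NTV}.
\end{example}

\begin{example}\label{exU}
In the plane take $\Omega=\{|x|<2\}$, $U=\{|x|<1\}$, $V=\emptyset$, $\sigma=1$ and $f=\frac34x_1$. Then $u_\sigma=(1-|x|^{-2})x_1$ in $D$ and $u_\sigma=0$ in $U$, and $\nabla u_\sigma$ has no zeros in $D$. Let $s$ be a smooth function that equals $2x_2$ near $\partial U$, vanishes for $\frac14\le|x|\le\frac12$, and is not constant in $\{|x|<\frac14\}$. Extend $J$ to $U$ by $J=(\partial_2s,-\partial_1s)$. Its radial component is $2x_1$ on both sides of $\partial U$, so $a=|J|$ satisfies (ii) by the divergence theorem, and $(f,a)$ is admissible.

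If $\varphi\in C_c^\infty(\{|x|<\frac12\})$ equals $1$ on $\{|x|\le\frac14\}$, then $a\nabla\varphi=0$. Hence $u_\sigma+\varphi$ is a minimizer, and it differs from $u_\sigma$ on a nonempty open subset of $\{a>0\}$.
\end{example}

\section{Unique determination of the potential and the conductivity}

We prove the $W^{1,1}$ and $H^1$ forms of Theorem \ref{main} together. They differ only in which case of Green's formula is used.

\begin{lemma}\label{green}
Let $B$ be a divergence free field in $D$ with $|B|\le C|\nabla u_\sigma|$. Then
\begin{equation}\label{G}
\int_DB\cdot\nabla v=\int_{\partial D}(B\cdot\nu)\,v
\end{equation}
for $v\in H^1(D)$. If $\sigma\in C^\alpha(D)$ and $f\in C^{1,\alpha}(\partial\Omega)$, then $B\cdot\nu\in L^2(\partial D)$, and \eqref{G} also holds for every bounded $v\in W^{1,1}(D)$ with $|\nabla u_\sigma||\nabla v|\in L^1(D)$.
\end{lemma}

The first assertion is the definition of $B\cdot\nu\in H^{-1/2}(\partial D)$. The second follows by density when $\nabla u_\sigma$ is bounded, as it is for $C^{1,\alpha}$ boundaries. Lipschitz boundaries are treated in the Appendix.

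We begin with the calibration argument of \cite{NTT,MNT}.

\begin{proposition}\label{cal}
The potential $u_\sigma$ is a minimizer. If $u$ is any minimizer, then $\nabla u$ and $\nabla u_\sigma$ are linearly dependent a.e.\ in $D$.
\end{proposition}

\begin{proof}
We have $F(u_\sigma)=\int_DJ\cdot\nabla u_\sigma<\infty$. Let $v$ be a competitor with $F(v)<\infty$ and put $w=v-u_\sigma$, so that $a|\nabla w|\in L^1(\Omega)$. The truncations $w_k=\max\{-k,\min\{w,k\}\}$ vanish on $\partial\Omega$, and $J\cdot\nu=0$ on $\partial V$. So \eqref{G} and (ii) give
\[
\int_DJ\cdot\nabla w_k=\int_{\partial U}(J\cdot\nu)\,w_k\ge-\int_Ua|\nabla w_k| .
\]
By dominated convergence the outer inequality also holds for $w$. Since $\nabla w=\nabla v$ in $U$,
\[
F(v)-F(u_\sigma)=\int_D\bigl(|J||\nabla v|-J\cdot\nabla v\bigr)
+\Bigl(\int_DJ\cdot\nabla w+\int_Ua|\nabla w|\Bigr),
\]
and both terms are nonnegative. For a minimizer the first term vanishes, which is the case of equality in the Cauchy--Schwarz inequality.
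\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Minimality has just been proved. In $D$ the functions $a$ and $\nabla u_\sigma$ have the same zeros, while $a=0$ in $V$ and $\nabla u_\sigma=0$ in $U$. As $\partial U$ and $\partial V$ are null, (iii) gives the description of the zero set.

Now assume (T), let $u$ be a minimizer, and set
\[
g=\min\{|u-u_\sigma|,1\},\qquad
X=\begin{cases}g\nabla u_\sigma&\text{in }D,\\ 0&\text{in }\R^n\setminus D.\end{cases}
\]
The function $g$ is bounded and has zero trace on $\partial\Omega$, and at almost every point $\nabla g$ is $0$ or $\pm\nabla(u-u_\sigma)$. Thus $|\nabla u_\sigma||\nabla g|\in L^1(D)$, because $F(u)<\infty$. By Proposition \ref{cal}, $\nabla g$ and $\nabla u_\sigma$ are linearly dependent a.e.\ in $D$.

\medskip\noindent
\emph{The field $X$ is curl free in $\R^n\setminus\overline V$.}
Fix $i,j$ and let $B=(\partial_iu_\sigma)e_j-(\partial_ju_\sigma)e_i$. This field is divergence free in $\Omega$ and vanishes in $U$, so $B\cdot\nu=0$ on $\partial U$. Linear dependence gives $B\cdot\nabla g=0$ a.e.\ in $D$. Hence, for $\varphi\in C_c^\infty(\R^n\setminus\overline V)$, formula \eqref{G} yields
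\[
\int_{\R^n}(X_i\,\partial_j\varphi-X_j\,\partial_i\varphi)
=\int_DB\cdot\nabla(g\varphi)=\int_{\partial D}(B\cdot\nu)\,g\varphi=0,
\]
since $g=0$ on $\partial\Omega$, $B\cdot\nu=0$ on $\partial U$, and $\varphi=0$ on $\partial V$.

\medskip\noindent
\emph{Its primitive is a test function.}
By the Poincar\'e lemma, the $L^2$ field $X$ has an $H^1$ primitive, unique up to a constant, on each ball in $\R^n\setminus\overline V$. It also vanishes near $\infty$. By (T) the local primitives can be patched, so $X=\nabla h$ with $h\in H^1_{\rm loc}(\R^n\setminus\overline V)$. The set $\R^n\setminus\overline\Omega$ is connected, because $\partial\Omega$ is, and $X=0$ there. We may therefore take $h=0$ outside $\overline\Omega$, and then $h|_{\partial\Omega}=0$. Also $\nabla h=0$ in $U$. Finally $h\in H^1(\Omega\setminus\overline V)$, since $\nabla h\in L^2$ and the boundary is Lipschitz. So \eqref{weak} applies:
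\[
0=\int_D\sigma\nabla u_\sigma\cdot\nabla h=\int_Dg\,\sigma|\nabla u_\sigma|^2 .
\]
As $g\ge0$, it follows that $u=u_\sigma$ a.e.\ in $D\cap\{a>0\}$.

\medskip\noindent
\emph{The three assertions.}
Sobolev functions have equal gradients a.e.\ on the set where they agree. Hence $\int_Da|\nabla u|=F(u_\sigma)=F(u)$, which forces $a\nabla u=0$ a.e.\ in $U$. This proves 1.

If $O$ is as in 2, then by 1 the function $u-u_\sigma$ is constant in $O$ and zero in $O\cap D$, so it vanishes in $O$. By (iii), $\overline W$ is disjoint from $\overline U$. So if $a>0$ a.e.\ in a component of $U$, a small neighbourhood of its closure can serve as $O$. This proves 2.

The formula in 3 is (i). Suppose that $\tilde\sigma$ also generates $(f,a)$, with corresponding set $\tilde Z$. The $H^1$ case of Proposition \ref{cal} gives $F(u_{\tilde\sigma})\le F(u_\sigma)$. Thus $u_{\tilde\sigma}$ is a minimizer, and $\nabla u_{\tilde\sigma}=\nabla u_\sigma$ a.e.\ in $\{a>0\}$ by 1. By the description of the zero set, the closures of $Z$ and $\tilde Z$ differ by a null set. They are then equal, because $Z$ and $\tilde Z$ are open. Outside this closure, $\tilde\sigma=a/|\nabla u_{\tilde\sigma}|=\sigma$ a.e.
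\end{proof}

\section{Appendix: Green's formula near a Lipschitz boundary}

Here we prove the second assertion of Lemma \ref{green}. We use the $L^2$ estimates for the Neumann and regularity problems, in the following form.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{KS}}]\label{KS}
Let $G\subset\R^m$, $m\ge3$, be a bounded Lipschitz domain, let $\gamma$ be positive and H\"older continuous on $\overline G$, and let $z\in H^1(G)$ solve $\nabla\cdot\gamma\nabla z=0$. If $z|_{\partial G}\in H^1(\partial G)$, or if $\gamma\,\partial_\nu z\in L^2(\partial G)$, then the nontangential maximal function of $\nabla z$ belongs to $L^2(\partial G)$. In particular,
\[
\int_{\{x\in G:\ \operatorname{dist}(x,\partial G)<\epsilon\}}|\nabla z|^2\le C\epsilon .
\]
\end{theorem}

The theorems in \cite{KS} are stated for periodic coefficients; after a dilation, $\gamma$ extends to such a coefficient. The last inequality follows from the maximal estimate by Fubini's theorem.

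Let $d(x)=\operatorname{dist}(x,\partial D)$ and $D_\epsilon=\{x\in D:d(x)<\epsilon\}$. We first show that
\begin{equation}\label{layer}
\int_{D_\epsilon}|\nabla u_\sigma|^2\le C\epsilon .
\end{equation}
By interior Schauder estimates, $u_\sigma\in C^1(D)$. Choose $\rho\in C_c^\infty(\Omega\setminus\overline U)$ equal to $1$ near $\overline V$, and a regular value $c\in(0,1)$. The smooth compact hypersurface $\{\rho=c\}$ divides $D$ into finitely many Lipschitz domains $G$. If $\rho<c$ in $G$, then $\partial G$ avoids $\partial V$ and the trace of $u_\sigma$ on $\partial G$ is Lipschitz. If $\rho>c$ in $G$, then $\partial G\subset\partial V\cup\{\rho=c\}$ and the conormal derivative is bounded. In either case Theorem \ref{KS} applies to $z(x,t)=u_\sigma(x)$ on $G\times(0,1)$, since on the two ends the trace is in $H^1(G)$ and the conormal derivative is zero. The extra variable takes care of $n=2$. Summing over $G$ gives \eqref{layer}.

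Now let $B$ and $v$ be as in the lemma, and put $\eta_\epsilon=\min\{1,(d/\epsilon-1)_+\}$. The field $B$ is locally bounded and $\eta_\epsilon v\in W^{1,1}(D)$ has compact support, so $\int_DB\cdot\nabla(\eta_\epsilon v)=0$. By \eqref{layer},
\[
\Bigl|\int_D\eta_\epsilon B\cdot\nabla v\Bigr|^2
\le\Bigl(\frac1\epsilon\int_{D_{2\epsilon}}|B||v|\Bigr)^2
\le\frac C\epsilon\int_{D_{2\epsilon}}v^2
\le C\int_{\partial D}v^2+C\int_{D_{C\epsilon}}|\nabla(v^2)| .
\]
The last step integrates $v^2\in W^{1,1}(D)$ along vertical segments in the boundary charts. Letting $\epsilon\to0$, we obtain
\[
\Bigl|\int_DB\cdot\nabla v\Bigr|\le C\|v\|_{L^2(\partial D)},
\]
with $C$ independent of $v$. The functions $v$ under consideration form a linear space, so the Riesz representation theorem gives $\beta\in L^2(\partial D)$ with $\int_DB\cdot\nabla v=\int_{\partial D}\beta v$ for all of them. This space contains the Lipschitz functions, which are dense in $H^1(D)$, and therefore $\beta=B\cdot\nu$. \hfill$\Box$

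\begin{thebibliography}{99}

\bibitem{HMN} N. Hoell, A. Moradifam and A. Nachman, \emph{Current density impedance imaging of an anisotropic conductivity in a known conformal class}, SIAM J. Math. Anal. 46 (2014); arXiv:1302.7044.

\bibitem{JMN} R. L. Jerrard, A. Moradifam and A. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, J. Reine Angew. Math. 734 (2018); arXiv:1305.0535.

\bibitem{Joy} M. Joy, G. Scott and M. Henkelman, \emph{In vivo detection of applied electric currents by magnetic resonance imaging}, Magn. Reson. Imaging 7 (1989), 89--94.

\bibitem{KS} C. E. Kenig and Z. Shen, \emph{Homogenization of elliptic boundary value problems in Lipschitz domains}, Math. Ann. 350 (2011). Theorem numbers refer to arXiv:0908.2135.

\bibitem{KKSY} S. Kim, O. Kwon, J. K. Seo and J.-R. Yoon, \emph{On a nonlinear partial differential equation arising in magnetic resonance electrical impedance tomography}, SIAM J. Math. Anal. 34 (2002), 511--526.

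\bibitem{MNT} A. Moradifam, A. Nachman and A. Tamasan, \emph{Conductivity imaging from one interior measurement in the presence of perfectly conducting and insulating inclusions}, arXiv:1112.2002 (2011); SIAM J. Math. Anal. 44 (2012).

\bibitem{MNT2} A. Moradifam, A. Nachman and A. Tamasan, \emph{Uniqueness of minimizers of weighted least gradient problems arising in hybrid inverse problems}, Calc. Var. Partial Differential Equations 57 (2018); preprint version arXiv:1404.5992.

\bibitem{NTT} A. Nachman, A. Tamasan and A. Timonov, \emph{Recovering the conductivity from a single measurement of interior data}, Inverse Problems 25 (2009), 035014.

\bibitem{NTV} A. Nachman, A. Tamasan and J. Veras, \emph{A weighted minimum gradient problem with complete electrode model boundary conditions for conductivity imaging}, SIAM J. Appl. Math. 76 (2016); arXiv:1502.04731.

\end{thebibliography}

\end{document}
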